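\documentcl​ass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Bounding the Number of Modular Forms of Small Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study the problem of finding the least weight in which
congruence subgroups carry arbitrarily many linearly independent modular forms, when
all unitary multiplier systems are allowed. This amounts to finding the best constant
in Abramovich's gonality bound for linear series of large dimension. By averaging the
Bergman kernel over hyperbolic circles, we show that the dimension is bounded
independently of the level and the multiplier system in every weight less than $25/64$.
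For example, there are at most $25$ independent forms of weight $1/4$ and at most $1045$
of weight $1/3$. The Bourguignon--Li--Yau inequality gives such bounds only in weights
less than $1/4$, even under Selberg's eigenvalue conjecture. Under that conjecture we
solve the problem completely: the dimension is bounded if and only if the weight is
less than $1/2$, and the best constant is $1/24$.

\section{Introduction}

We write $z=x+iy$ for a point of the upper half-plane $\HH$, and $q=e^{2\pi iz}$.
Let $\Gamma$ be a congruence subgroup of $\mathrm{SL}_2(\mathbb{Z})$, let $\mu(\Gamma)$
be the index of its image in $\mathrm{PSL}_2(\mathbb{Z})$, and let $k$ be a positive
real number. Given a multiplier system $v$ of weight $k$ with $|v|=1$, denote by
$M_k(\Gamma,v)$ the space of functions $f$ that are holomorphic on $\HH$ and at the
cusps and satisfy
\[
f(\gamma z)=v(\gamma)(cz+d)^kf(z),\qquad
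\gamma=\begin{pmatrix}a&b\\ c&d\end{pmatrix}\in\Gamma,
\]
see Rankin \cite{Rankin}. No congruence condition is imposed on $v$, so that $v$ may be
twisted by any unitary character of $\Gamma$.

For $k>2$, the dimension of $M_k(\Gamma,v)$ is given by the Riemann--Roch theorem, and
it grows with the level. For small weights this theorem does not determine the
dimension. Set
\[
\mathcal{D}(k)=\sup_{\Gamma,\,v}\ \dim M_k(\Gamma,v),
\]
where $\Gamma$ ranges over all congruence subgroups. Our aim is to decide for which $k$
the number $\mathcal{D}(k)$ is finite.

Unary theta series show that $\mathcal{D}(1/2)=\infty$. Serre and Stark
\cite{Serre-Stark} proved that these series span the forms of weight $1/2$ with the
theta multiplier system. Their proof rests on Hecke operators, which are not available
for a general $v$. For odd $N>3$, Ibukiyama \cite{Ibukiyama} constructed $(N-1)/2$
independent forms of weight $(N-3)/(2N)$ on $\Gamma(N)$. Thus $\mathcal{D}(k)$ takes
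arbitrarily large values below $1/2$.

The problem has a geometric form. Recall that the $r$-gonality $d_r(X)$ of a compact
Riemann surface $X$ is the least degree of a line bundle on $X$ with at least $r+1$
independent sections. Let $X_\Gamma$ be the modular curve of $\Gamma$, and let
\[
\delta_r=\inf_\Gamma\frac{d_r(X_\Gamma)}{\mu(\Gamma)},\qquad
\delta_\infty=\lim_{r\to\infty}\delta_r .
\]
We shall see in Sect.~\ref{series} that $12\delta_r$ is the infimum of the weights $k$
with $\mathcal{D}(k)\ge r+1$.

Let $\lambda(\Gamma)$ be the bottom of the spectrum of the hyperbolic Laplacian on the
functions of mean zero in $L^2(\Gamma\backslash\HH)$. Selberg \cite{Selberg} conjectured
that $\lambda(\Gamma)=1/4$ for every congruence subgroup, and Kim and Sarnak \cite{Kim}
proved that
\begin{equation}\label{KS}
\lambda(\Gamma)\ge\frac{975}{4096}=\frac{25}{64}\cdot\frac{39}{64}.
\end{equation}
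Building on the work of Yang and Yau \cite{Yang-Yau}, Zograf \cite{Zograf} and
Abramovich \cite{Abramovich} bounded the gonality from below in terms of
$\lambda(\Gamma)$. Selberg's conjecture then gives $\delta_1\ge1/96$. Br\"oker and
Stevenhagen \cite{BS} noted that Weber's function gives $\delta_1\le 1/72$, and asked
whether the spectral value $1/96$ is attained. For general $r$, the inequality of
Bourguignon, Li and Yau \cite{BLY} reads
\begin{equation}\label{BLY}
\frac{12\,d_r(X_\Gamma)}{\mu(\Gamma)}\ge\frac{r}{r+1}\,\lambda(\Gamma).
\end{equation}
It shows that $\mathcal{D}(k)$ is finite for $k<975/4096=0.238\ldots$. Under Selberg's
conjecture, it covers $k<1/4$ and gives $\delta_\infty\ge1/48$. For compact surfaces,
this inequality was refined by Ros \cite{Ros} and by Karpukhin and Vinokurov \cite{KV},
who made use of the tangent lines of a projective curve.

We obtain the following bounds. Note that $25/64=0.390\ldots$.

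\begin{thm}\label{main}
\begin{enumerate}
\item[{\rm(1)}] Let $0<k<25/64$ and $u=25/(25-64k)$. Then
\begin{equation}\label{main-eq}
\mathcal{D}(k)<e\,u\,2^{u-1}.
\end{equation}
\item[{\rm(2)}] Assume Selberg's eigenvalue conjecture. Then $\mathcal{D}(k)$ is finite
if and only if $k<1/2$. For $0<\varepsilon<1/2$, we have
$\mathcal{D}(1/2-\varepsilon)<e\,\varepsilon^{1-1/\varepsilon}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main-gon}
For every congruence subgroup $\Gamma$ and every $r\ge1$,
\begin{equation}\label{gon-eq}
d_r(X_\Gamma)\ge\frac{25}{768}\left(1-\frac{2}{\log_2(r+1)}\right)\mu(\Gamma).
\end{equation}
Moreover, $\delta_r>1/48$ for $r\ge25$, and
\[
\frac{25}{768}\le\delta_\infty\le\frac1{24}.
\]
If Selberg's eigenvalue conjecture holds, then $\delta_\infty=1/24$.
\end{thm}

In particular, for $r\ge25$ the analogue of the question of Br\"oker and Stevenhagen has
a negative answer, and this needs no hypothesis. The exact value of the threshold is
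obtained only conditionally. Without Selberg's conjecture, the weights $25/64\le k<1/2$
remain undecided. We also make no progress on the value of $\delta_1$.

The proofs use the spectral decomposition of the functions $f\overline{g}y^k$. For forms
of even integral weight, this device was used by Bonifacio \cite{Bonifacio} and by
Kravchuk, Maz\'a\v{c} and Pal \cite{KMP} to bound eigenvalues. We compare the values of
these functions at two points that are far apart, whereas \eqref{BLY} is the limiting
case in which the points come together. The weight $1/2$ is the point at which a
complementary series splits off from the canonical representations of Vershik, Gelfand
and Graev \cite{VGG}, although we need no representation theory.

\section{An Inequality for the Dimension}\label{inequality}

In this section, $\Gamma$ may be any discrete subgroup of $\mathrm{SL}_2(\mathbb{R})$ of
finite covolume, and $M_k(\Gamma,v)$ and $\lambda(\Gamma)$ are defined as before. Let
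$\nu$ be the hyperbolic measure on $\Gamma\backslash\HH$, scaled to have total mass one.
For $0<t<1$ and $\sigma\in\mathbb{C}$, define the spherical function
\begin{equation}\label{Phi}
\Phi_\sigma(t)=\frac1{2\pi}\int_0^{2\pi}
\left(\frac{t}{|1-\sqrt{1-t}\,e^{i\theta}|^2}\right)^{\sigma}d\theta .
\end{equation}
For real $\sigma$, the binomial theorem and Parseval's identity give
\begin{equation}\label{Phi-series}
\Phi_\sigma(t)=t^\sigma\sum_{m=0}^\infty\left(\frac{(\sigma)_m}{m!}\right)^2(1-t)^m
=t^\sigma\,{}_2F_1(\sigma,\sigma;1;1-t),
\end{equation}
where $(\sigma)_m=\sigma(\sigma+1)\cdots(\sigma+m-1)$.

\begin{thm}\label{key}
Let $0<s\le1/2$ and $0<k<1/2$. Suppose that $\lambda(\Gamma)\ge s(1-s)$, and that
$M_k(\Gamma,v)$ contains $n\ge1$ linearly independent forms. Then for all $0<t<1$,
\begin{equation}\label{key-eq}
t^k\le\Phi_s(t)+\frac{1-\Phi_s(t)}{n}.
\end{equation}
\end{thm}

For example, put $\lambda=s(1-s)$ and $t=1/(1+h)$. By Pfaff's transformation,
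$\Phi_s(t)={}_2F_1(s,1-s;1;-h)$. As $h\to0$, the inequality \eqref{key-eq} becomes
\[
-kh+\frac{k(k+1)}2h^2\le
\frac{n-1}{n}\left(-\lambda h+\frac{\lambda(\lambda+2)}4h^2\right)+O(h^3).
\]
The linear terms give $k\ge\lambda(n-1)/n$, which corresponds to \eqref{BLY}. When
$k=\lambda(n-1)/n$, the coefficient of $h^2$ on the left exceeds that on the right by
$k(2k-\lambda)/4$, and this is positive for $n\ge3$. Hence Theorem \ref{key} is strictly
stronger than \eqref{BLY} for every $r=n-1\ge2$. Our main results come from small values
of $t$.

To prove Theorem \ref{key}, we need two properties of averages over circles. For
$z\in\HH$, the map
\[
w_z(\zeta)=\frac{z-\overline{z}\zeta}{1-\zeta}
\]
is a biholomorphism from the unit disc onto $\HH$ with $w_z(0)=z$, and
\begin{equation}\label{Im}
\im w_z(\zeta)=y\,\frac{1-|\zeta|^2}{|1-\zeta|^2}.
\end{equation}
For a continuous function $F$ on $\HH$, let
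\[
(A_tF)(z)=\frac1{2\pi}\int_0^{2\pi}F\big(w_z(\sqrt{1-t}\,e^{i\theta})\big)\,d\theta .
\]
This is the mean of $F$ over the hyperbolic circle with center $z$ and radius $\rho$,
where $\cosh^2(\rho/2)=1/t$. The operator $A_t$ commutes with the action of
$\mathrm{SL}_2(\mathbb{R})$, and it extends to a self-adjoint operator of norm one on
$L^2(\Gamma\backslash\HH)$.

The first lemma limits the rate at which the average of a holomorphic form can decay.

\begin{lem}\label{lower}
Let $f$ be holomorphic on $\HH$, and let $F(w)=|f(w)|^2(\im w)^k$. Then for all $z\in\HH$,
\[
(A_tF)(z)\ge t^kF(z).
\]
\end{lem}

\begin{proof}
The function $g(\zeta)=y^{k/2}(1-\zeta)^{-k}f(w_z(\zeta))$ is holomorphic in the unit
disc. By \eqref{Im},
\[
F(w_z(\zeta))=(1-|\zeta|^2)^k|g(\zeta)|^2.
\]
The mean of $|g|^2$ over the circle $|\zeta|^2=1-t$ is at least $|g(0)|^2=F(z)$, and the
lemma follows.
\end{proof}

The second lemma is a standard consequence of the spectral theorem.

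\begin{lem}\label{upper}
Let $0<s\le1/2$, and suppose that $\lambda(\Gamma)\ge s(1-s)$. Then $0<\Phi_s(t)\le1$,
and for every $F\in L^2(\Gamma\backslash\HH)$ of mean zero,
\[
\langle A_tF,F\rangle\le\Phi_s(t)\|F\|^2 .
\]
\end{lem}

\begin{proof}
The operator $A_t$ multiplies every eigenfunction of the Laplacian on $\HH$ with
eigenvalue $\sigma(1-\sigma)$ by a number that depends only on $\sigma$ and $t$, see
\cite[Chapter 1]{Iwaniec}. Taking the eigenfunction $y^\sigma$ and using \eqref{Im}, we
find that this number is $\Phi_\sigma(t)$. In view of the spectral decomposition of
$L^2(\Gamma\backslash\HH)$ \cite[Theorem 7.3]{Iwaniec}, it is enough to show that
$|\Phi_\sigma(t)|\le\Phi_s(t)$ when $s\le\sigma\le1/2$ and when
$\operatorname{Re}\sigma=1/2$.

By \eqref{Phi}, $\Phi_\sigma(t)$ is a positive convex function of the real variable
$\sigma$. Euler's transformation applied to \eqref{Phi-series} gives
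$\Phi_\sigma=\Phi_{1-\sigma}$. Hence $\Phi_\sigma(t)$ is nonincreasing for
$0\le\sigma\le1/2$. This settles the first case, and it shows that
$\Phi_s(t)\le\Phi_0(t)=1$. In the second case, \eqref{Phi} gives
$|\Phi_\sigma(t)|\le\Phi_{1/2}(t)\le\Phi_s(t)$.
\end{proof}

We can now prove Theorem \ref{key}.

\begin{proof}[Proof of Theorem \ref{key}]
For $f,g\in M_k(\Gamma,v)$, the function $f\overline{g}y^k$ is invariant under $\Gamma$,
because $|v|=1$. After a cusp is moved to infinity, this function is $O(y^k)$ as
$y\to\infty$. Since $k<1/2$, it belongs to $L^2(\Gamma\backslash\HH)$. Thus we may choose
$f_1,\ldots,f_n\in M_k(\Gamma,v)$ such that the functions
\[
F_{ij}(z)=f_i(z)\overline{f_j(z)}\,y^k,\qquad 1\le i,j\le n,
\]
have mean one for $i=j$ and mean zero for $i\ne j$. Let
\[
K(w,z)=\sum_{i=1}^nf_i(w)\overline{f_i(z)}.
\]
Expanding the square, we see that
\begin{equation}\label{kernel}
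\sum_{i,j}F_{ij}(w)\overline{F_{ij}(z)}=|K(w,z)|^2(\im w)^k(\im z)^k.
\end{equation}
Set $E=\sum_{i,j}\|F_{ij}\|^2$. Taking $w=z$ in \eqref{kernel} and applying the
Cauchy--Schwarz inequality, we get
\begin{equation}\label{E}
E=\int\Big(\sum_iF_{ii}\Big)^2d\nu\ge\Big(\int\sum_iF_{ii}\,d\nu\Big)^2=n^2.
\end{equation}

For fixed $z$, the function $K(w,z)$ is holomorphic in $w$. So Lemma \ref{lower} applies
to the right hand side of \eqref{kernel}, and it yields
\[
\sum_{i,j}(A_tF_{ij})(z)\overline{F_{ij}(z)}\ge t^k\sum_{i,j}|F_{ij}(z)|^2 .
\]
Integration over $\Gamma\backslash\HH$ gives
\begin{equation}\label{low}
\sum_{i,j}\langle A_tF_{ij},F_{ij}\rangle\ge t^kE.
\end{equation}

Next, write each $F_{ij}$ as the sum of a constant and a function of mean zero. The
squared norms of the constants add up to $n$, and those of the remaining parts add up to
$E-n$. The operator $A_t$ fixes the constants and preserves their orthogonal complement.
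By Lemma \ref{upper},
\begin{equation}\label{up}
\sum_{i,j}\langle A_tF_{ij},F_{ij}\rangle\le n+\Phi_s(t)(E-n).
\end{equation}
From \eqref{low} and \eqref{up} we obtain
\begin{equation}\label{last}
t^k\le\Phi_s(t)+\frac nE\,(1-\Phi_s(t)).
\end{equation}
Since $\Phi_s(t)\le1$, the inequality \eqref{key-eq} follows from \eqref{E}.
\end{proof}

Observe that the multiplier system cancels in $F_{ij}$. This is why the spectral gap of
$\Gamma$ alone controls all multiplier systems at once.

\section{Bounds Independent of the Level}\label{bounds}

In this section, we choose $t$ in Theorem \ref{key} and derive the upper bounds in
Theorem \ref{main}. To avoid a clash of notation, we write $G$ for Euler's gamma function.
For $0<s<1/2$, Gauss's summation formula gives
\[
C(s):={}_2F_1(s,s;1;1)=\frac{G(1-2s)}{G(1-s)^2},
\]
and clearly $C(s)>1$.

\begin{thm}\label{explicit}
Let $\Gamma$ be a discrete subgroup of $\mathrm{SL}_2(\mathbb{R})$ of finite covolume.
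If $0<k<s<1/2$ and $\lambda(\Gamma)\ge s(1-s)$, then
\begin{equation}\label{explicit-eq}
\dim M_k(\Gamma,v)<\frac{es}{s-k}\,C(s)^{k/(s-k)}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $n=\dim M_k(\Gamma,v)\ge1$. The series in \eqref{Phi-series} has
positive coefficients, so that $\Phi_s(t)\le C(s)t^s$. Theorem \ref{key} now gives
\[
\frac1n\ge t^k\left(1-C(s)t^{s-k}\right).
\]
Choose $t\in(0,1)$ such that $C(s)t^{s-k}=k/s$. Then
\[
n\le\frac{s}{s-k}\left(\frac sk\right)^{k/(s-k)}C(s)^{k/(s-k)}.
\]
Since $s/k=1+(s-k)/k$, the middle factor is less than $e$. This proves
\eqref{explicit-eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ be a congruence subgroup. Its continuous spectrum is $[1/4,\infty)$, and its
residual spectrum consists of the constants, see \cite[Chapter 11]{Iwaniec}. So the bound
of Kim and Sarnak for cusp forms is indeed \eqref{KS}, and we may take $s=25/64$ in
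Theorem \ref{explicit}. Since $G(39/32)<0.92$ and $G>0.885$ on the positive real axis,
\[
C(25/64)=\frac{32}{7}\left(\frac{39}{64}\right)^2\frac{G(39/32)}{G(103/64)^2}
<1.698\cdot\frac{0.92}{0.885^2}<2.
\]
As $s/(s-k)=u$ and $k/(s-k)=u-1$, we arrive at \eqref{main-eq}.

Now assume Selberg's conjecture. For $k=1/2-\varepsilon$, take $s=(1-\varepsilon)/2$. Then
\[
\frac{s}{s-k}<\frac1\varepsilon,\qquad \frac{k}{s-k}=\frac1\varepsilon-2,\qquad
C(s)=\frac{G(1+\varepsilon)}{\varepsilon\,G\left(\frac{1+\varepsilon}2\right)^2}
<\frac1\varepsilon ,
\]
where we have used $G<1$ on $(1,2)$ and $G>1$ on $(0,1)$. Substituting these estimates
into \eqref{explicit-eq}, we obtain the bound in (2). The fact that
$\mathcal{D}(k)=\infty$ for $k\ge1/2$ is contained in Theorem \ref{examples} below.
\end{proof}

For example, the weights $k=1/4$ and $k=1/3$ correspond to $u=25/9$ and $u=75/11$. The
right hand side of \eqref{main-eq} is then less than $25.9$ and $1046$, respectively.
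Therefore
\[
\mathcal{D}(1/4)\le25\qquad\text{and}\qquad\mathcal{D}(1/3)\le1045.
\]

\section{Generalized Eta-Quotients of Small Weight}\label{eta}

We next show that the weight $1/2$ in Theorem \ref{main} cannot be increased. The forms
used for this purpose are those of Ibukiyama \cite{Ibukiyama}, with several levels taken
together.

Let $\eta(z)$ be the Dedekind eta-function, and let $P_2(\xi)=\{\xi\}^2-\{\xi\}+1/6$,
where $\{\xi\}$ denotes the fractional part. For odd $N\ge3$ and $0<g<N/2$, consider the
generalized eta-function
\[
\eta_{N,g}(z)=q^{\frac N2P_2(g/N)}\prod_{m=0}^\infty(1-q^{Nm+g})(1-q^{Nm+N-g}).
\]
Up to sign, it is a Siegel function of level $12N^2$ evaluated at $Nz$, see Kubert and
Lang \cite{KL}. Hence it is invariant under $\Gamma(12N^3)$. The same is true of
$\eta(z)/\eta(Nz)=\prod_{g}\eta_{N,g}(z)$.

We need the orders at the cusps. Let
$\gamma=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb{Z})$
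and $\ell=\gcd(N,c)$. By the formula of Robins \cite{Robins}, in the form given by Chen,
Du and Zhao \cite[Lemma 2.6]{CDZ},
\begin{equation}\label{expansion}
\eta(N\gamma z)\,\eta_{N,g}(\gamma z)=(cz+d)^{1/2}q^{\kappa}H(q),
\end{equation}
where $H$ is a power series in a positive fractional power of $q$, and
\begin{equation}\label{order}
\kappa=\frac{\ell^2}{24N}+\frac{\ell^2}{2N}P_2\left(\frac{ag}{\ell}\right)
=\frac{\ell^2}{2N}\left(\left\{\frac{ag}{\ell}\right\}-\frac12\right)^2 .
\end{equation}

\begin{thm}\label{examples}
Let $0<k<1/2$ and $M=3/(1-2k)$. Then
\begin{equation}\label{examples-eq}
\mathcal{D}(k)\ge\frac12\sum_{\substack{3\le N\le M\\ N\ \mathrm{odd}}}\varphi(N),
\end{equation}
where $\varphi$ is Euler's function. For $k\ge1/2$, we have $\mathcal{D}(k)=\infty$.
\end{thm}

\begin{proof}
For odd $N$ with $3\le N\le M$, and for $0<g<N/2$ with $\gcd(g,N)=1$, put
\[
f_{N,g}(z)=\eta(z)^{2k}\cdot\frac{\eta(Nz)\,\eta_{N,g}(z)}{\eta(z)}.
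\]
These functions are holomorphic on $\HH$. On the intersection of the groups
$\Gamma(12N^3)$, they all transform with weight $k$ and with the multiplier system of
$\eta^{2k}$.

Since $\ell$ is odd, $\{ag/\ell\}$ differs from $1/2$ by at least $1/(2\ell)$. So
\eqref{order} gives $\kappa\ge1/(8N)$. By \eqref{expansion}, the exponents of $q$ in the
expansion of $f_{N,g}$ at any cusp are at least
\begin{equation}\label{holo}
\frac1{8N}-\frac{1-2k}{24},
\end{equation}
which is nonnegative for $N\le M$. Thus each $f_{N,g}$ is a modular form.

The leading exponent of $f_{N,g}$ at infinity is $(N-2g)^2/(8N)-(1-2k)/24$. The fractions
$(N-2g)^2/N$ are in lowest terms, so these exponents are distinct. It follows that the
forms $f_{N,g}$ are linearly independent, which proves \eqref{examples-eq}. If $k\ge1/2$,
then \eqref{holo} is positive for all $N$, and the same argument applies with $M$
arbitrarily large.
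\end{proof}

For example, if $k=1/5$, then $M=5$. We obtain $\eta^{2/5}$ and its products with the two
Rogers--Ramanujan functions, normalized by $q^{-1/60}$ and $q^{11/60}$. Hence
$\mathcal{D}(1/5)\ge3$. As $k$ tends to $1/2$, the right hand side of
\eqref{examples-eq} is asymptotic to $M^2/\pi^2$.

\section{Linear Series on Modular Curves}\label{series}

In this section, we pass from modular forms to line bundles. Let $\Gamma$ be a discrete
subgroup of $\mathrm{SL}_2(\mathbb{R})$ of finite covolume, let $\mathcal{A}$ be the
hyperbolic area of $\Gamma\backslash\HH$, and let $X_\Gamma$ be its compactification.
A nonzero meromorphic form $f$ of weight $k$ has a divisor $\dv f$ on $X_\Gamma$ with real
coefficients. At the image of $z\in\HH$, the coefficient is $\operatorname{ord}_z(f)/e_z$,
where $e_z$ is the order of the stabilizer of $z$ in the image of $\Gamma$ in
$\mathrm{PSL}_2(\mathbb{R})$. At a cusp, it is the order in the local parameter. The
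valence formula states that
\begin{equation}\label{valence}
\deg\dv f=\frac{k\mathcal{A}}{4\pi}.
\end{equation}
For a divisor $D$, let $L(D)$ denote its Riemann--Roch space. The following correspondence
is classical, and we include a proof.

\begin{lem}\label{dictionary}
\begin{enumerate}
\item[{\rm(1)}] Let $D$ be an effective divisor of degree $d\ge1$ on $X_\Gamma$, and let
$k=4\pi d/\mathcal{A}$. Then $\dim M_k(\Gamma,v)\ge\dim L(D)$ for some unitary multiplier
system $v$.
\item[{\rm(2)}] If $\dim M_k(\Gamma,v)\ge r+1$, then $d_r(X_\Gamma)\le k\mathcal{A}/(4\pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega$ be a nonzero meromorphic form of weight $2$ with trivial multiplier system.
By \eqref{valence}, the real divisor
\[
D-\frac k2\dv\omega=\sum_Pm_PP
\]
has degree zero. Hence there is a real function $U$ on $X_\Gamma$, harmonic outside the
support of this divisor, such that $U-m_P\log|t_P|$ is bounded near each point $P$, where
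$t_P$ is a local parameter at $P$.

On $\HH$, the function $U+\frac k2\log|\omega|$ is harmonic apart from logarithmic
singularities. At a point $z$ above $P$, the coefficient of the singularity is the
nonnegative integer $e_zD(P)$. Since $\HH$ is simply connected, there is a holomorphic
function $f_0$ on $\HH$ with
\[
\log|f_0|=U+\frac k2\log|\omega|.
\]
The function $|f_0|y^{k/2}$ is invariant under $\Gamma$. A holomorphic function of modulus
one is constant, so $f_0$ transforms with weight $k$ and some unitary multiplier system
$v$. By construction, $\dv f_0=D$, including at the cusps. Multiplication by $f_0$
therefore embeds $L(D)$ in $M_k(\Gamma,v)$. This proves (1).

For (2), choose a nonzero $f_0\in M_k(\Gamma,v)$, and let $D$ be obtained from $\dv f_0$ by
rounding each coefficient down. For $f\in M_k(\Gamma,v)$, the quotient $f/f_0$ is a
meromorphic function on $X_\Gamma$. Its orders are integers, so it lies in $L(D)$. Hence
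$\dim L(D)\ge r+1$, and $\deg D\le k\mathcal{A}/(4\pi)$ by \eqref{valence}.
\end{proof}

For a congruence subgroup, $\mathcal{A}=\pi\mu(\Gamma)/3$, so that the degree $d$
corresponds to the weight $12d/\mu(\Gamma)$. Lemma \ref{dictionary} thus gives
\begin{equation}\label{delta}
12\,\delta_r=\inf\{k>0\colon\mathcal{D}(k)\ge r+1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main-gon}]
Let $k=12\,d_r(X_\Gamma)/\mu(\Gamma)$. If $k\ge25/64$, then \eqref{gon-eq} is clear.
Otherwise, Lemma \ref{dictionary} and \eqref{main-eq} yield
\[
r+1<e\,u\,2^{u-1}<4^u,
\]
since $2^u/u\ge e\log2>e/2$. Thus $1/u<2/\log_2(r+1)$. As $k=\frac{25}{64}(1-1/u)$, this
proves \eqref{gon-eq}, and hence $\delta_\infty\ge25/768$.

The right hand side of \eqref{main-eq} is continuous and increasing in $k$, and it is less
than $26$ at $k=1/4$. So there is a number $k_0>1/4$ such that $\mathcal{D}(k)\le25$ for
all $k\le k_0$. By \eqref{delta}, we have $\delta_r>1/48$ for $r\ge25$.

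Theorem \ref{examples} and \eqref{delta} show that $\delta_r<1/24$ for every $r$. Finally,
assume Selberg's conjecture, and let $k_1<s<1/2$. The right hand side of
\eqref{explicit-eq} is increasing in $k$, so $\mathcal{D}(k)$ is bounded on
$0<k\le k_1$. By \eqref{delta}, $12\delta_r\ge k_1$ for all large $r$. Letting $k_1$ tend
to $1/2$, we conclude that $\delta_\infty=1/24$.
\end{proof}

\section{More General Groups and Multipliers}\label{general}

The congruence property entered the upper bounds only through the spectral gap. Let
$\Gamma$ be a congruence subgroup of the group of units of norm one in an order of a
quaternion algebra over a totally real field, split at exactly one infinite place. By the
Jacquet--Langlands correspondence and the theorem of Blomer and Brumley \cite{BB}, the
bound \eqref{KS} holds for $\Gamma$. Consequently, the bound \eqref{main-eq} holds for
$\dim M_k(\Gamma,v)$, and \eqref{gon-eq} holds with $3\mathcal{A}/\pi$ in place of
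$\mu(\Gamma)$. Both are uniform in the field, the algebra and the level.

For an arbitrary group, Theorem \ref{explicit} can be read as an upper bound for the first
eigenvalue. In the following situation, the Bourguignon--Li--Yau inequality gives $k$ in
place of $k(1-k)$.

\begin{thm}
Let $\Gamma_1,\Gamma_2,\ldots$ be discrete subgroups of $\mathrm{SL}_2(\mathbb{R})$ whose
quotients have finite areas $\mathcal{A}_1,\mathcal{A}_2,\ldots$. Suppose that
$r_j\to\infty$ and $4\pi d_{r_j}(X_{\Gamma_j})/\mathcal{A}_j\to k<1/2$. Then
\[
\limsup_{j\to\infty}\lambda(\Gamma_j)\le k(1-k).
\]
\end{thm}

\begin{proof}
Otherwise, there is a number $s$ with $k<s<1/2$ such that $\lambda(\Gamma_j)\ge s(1-s)$
for infinitely many $j$. By Lemma \ref{dictionary} and Theorem \ref{explicit}, the numbers
$r_j$ are bounded along these $j$, which is a contradiction.
\end{proof}

We close with vector-valued forms. Let $v$ be a multiplier system with values in the
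unitary group $\mathrm{U}(R)$, and let $M_k(\Gamma,v)$ be the corresponding space of
modular forms with values in $\mathbb{C}^R$.

\begin{thm}
The upper bounds in Theorem \ref{main} and Theorem \ref{explicit} hold, under the same
hypotheses, for $\frac1R\dim M_k(\Gamma,v)$.
\end{thm}

\begin{proof}
In the proof of Theorem \ref{key}, take
\[
F_{ij}(z)=f_j(z)^*f_i(z)\,y^k\qquad\text{and}\qquad K(w,z)=\sum_{i=1}^nf_i(w)f_i(z)^*,
\]
where $*$ denotes the conjugate transpose. Then \eqref{kernel} holds with the
Hilbert--Schmidt norm of the $R\times R$ matrix $K(w,z)$. Applying Lemma \ref{lower} to
each entry of this matrix, we obtain \eqref{low}, and \eqref{up} is unchanged. So
\eqref{last} remains valid. The squared Hilbert--Schmidt norm of $K(z,z)$ is at least
$(\operatorname{tr}K(z,z))^2/R$, and hence \eqref{E} becomes $E\ge n^2/R$. Thus
\eqref{key-eq} holds with $n/R$ in place of $n$. The arguments of Sect.~\ref{bounds} use
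only this inequality, and the proof is complete.
\end{proof}

\end{document}
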